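\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\ot}{\otimes}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\vect}{\mathrm{Vec}}

\begin{document}

\title{Kaplansky's fifth conjecture fails in braided fusion categories}
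\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Larson-Radford theorem says that the antipode of a complex semisimple Hopf algebra is an involution. For a Hopf algebra $H$ in a braided category the corresponding identity is $S^2=\theta_H$, where $\theta$ is a twist. We construct a semisimple and cosemisimple Hopf algebra, in a pseudo-unitary modular category of rank six, for which this identity fails for every twist. For the canonical twist it fails already in an Ising category. The examples come from a tensor functor from a near-group category of dimension $16+8\sqrt2$ onto an Ising category. In particular, neither weak integrality nor pseudo-unitarity passes from the target of a tensor functor to its source.
\end{abstract}

\medskip
{\it Mathematics Subject Classification:} 16T05, 18M15, 18M20.

\tableofcontents

\section{Introduction}

Kaplansky's fifth conjecture asserts that the antipode $S$ of a finite dimensional semisimple, or cosemisimple, Hopf algebra satisfies $S^2=Id$. Larson and Radford proved it in characteristic zero \cite{LR1,LR2}. Their argument combines Radford's formula for $S^4$, trace formulas, and the fact that the dimension of a vector space is an integer. Etingof, Nikshych and Ostrik gave it a categorical form \cite{ENO1}: a fusion category of integer Frobenius-Perron dimension is pseudo-unitary.

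Hopf algebras can be defined in any braided category $\Bc$, and much of the finite dimensional theory extends to them, including Hopf modules, integrals and Radford's formula \cite{Ly,BD,BKLT}. In this setting $S^2$ is multiplicative only up to the double braiding. A twist $\theta$ has the same defect, and it is $\theta_H^{-1}S^2$ that is an algebra automorphism of $H$. The braided form of Kaplansky's conjecture is therefore the following question.

\medskip
\noindent\emph{Let $H$ be a semisimple and cosemisimple Hopf algebra in a ribbon fusion category $\Bc$. If $\Bc$ is pseudo-unitary, is $S^2=\theta_H$ for the canonical twist? In general, is $S^2=\theta_H$ for at least one twist on $\Bc$?}
\medskip

The identity holds for Lyubashenko's Hopf algebra $\int^X X^*\ot X$ \cite{Ly}. It also holds when $\Bc$ consists of Yetter-Drinfeld modules over a semisimple Hopf algebra, as one sees by applying the Larson-Radford theorem to the bosonization; compare \cite{AS,So} and \cite[Corollary 4.4]{EG}. More generally, it follows from \cite{ENO1} whenever all objects of $\Bc$ have integer dimension, see Corollary \ref{cor:integral}. To our knowledge the question has been open beyond the integral case. It matters in Hopf-cyclic theory, where $S^2=\theta_H$ is the condition under which the Connes-Moscovici construction admits trivial coefficients \cite{KP,Ba,Sh}.

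We answer both parts of the question in the negative. The counterexamples live in weakly integral categories, so a single object of dimension $\sqrt2$ is enough to break the theorem. Everything takes place in characteristic zero, and we say nothing about the conjecture for ordinary Hopf algebras in positive characteristic.

The main step is the construction of a tensor functor onto an Ising category from a fusion category of irrational dimension. The source is an equivariantization of the even part of $\mathfrak{sl}_2$ at level $6$, which is a known near-group category \cite{Iz,LMP}. The idea that equivariantization can create a tensor functor is due to Nikshych \cite{Ni}, who obtained fiber functors in this way. Here the functor reflects the noncommutativity of the Brauer-Picard group of the even part, a group computed by Edie-Michell \cite{EM}, although we will use a direct count instead of that computation. Lin and Zheng recently found a fusion category with no pivotal structure \cite{LZ}. Our phenomenon is different: the source and the target of our functors are both spherical, and it is the functor that cannot be made pivotal.

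\subsection{Conventions}
The ground field is $\mathbb{C}$. Tensor functors are linear and strong monoidal, and associativity constraints are suppressed. Our general reference is \cite{EGNO}. The dual $X^*$ comes with $ev_X:X^*\ot X\to 1$ and $coev_X:1\to X\ot X^*$. The letter $\Bc$ always stands for a braided fusion category, with braiding $\tau$. For a Hopf algebra $(H,m,u,\Delta,\epsilon,S)$ in $\Bc$ we write $\Bc^H$ for the rigid monoidal category of right $H$-comodules in $\Bc$. We call $H$ cosemisimple if $\Bc^H$ is semisimple, and semisimple if the category of $H$-modules in $\Bc$ is so.

\subsection{Organization of the paper}
Section \ref{sec:prelim} lists the facts about fusion categories that we use. Section \ref{sec:hopf} translates the identity $S^2=\theta_H$ into a statement about tensor functors, and determines when it holds for the canonical twist. Section \ref{sec:functor} constructs the functor (Theorem \ref{thm:functor}):

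\begin{theorem}
There is a fusion category $\Nc$ with four invertible objects and one further simple object $\rho$, of Frobenius-Perron dimension $2+2\sqrt2$, that admits a tensor functor $F$ to an Ising category with
$$F(\rho)=1\oplus\psi\oplus2\sigma.$$
\end{theorem}

In Section \ref{sec:app} we compare $F$ with its Galois conjugate and obtain the main result (Theorems \ref{thm:ising} and \ref{thm:main}):

\begin{theorem}
There is a semisimple and cosemisimple Hopf algebra $H$ in a braided Ising category such that $S^2\neq\theta_H$ for the canonical twist $\theta$. In the product of a braided Ising category with the semion category there is a semisimple and cosemisimple Hopf algebra $H$ such that
$$S^2\neq\theta_H\quad\text{for every twist }\theta.$$
\end{theorem}

The appendix contains a proof of the one fact about level $6$ that cannot be read from the fusion rules.

\section{Some preliminaries}\label{sec:prelim}

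\subsection{Dimensions and Galois conjugates}\label{sec:dim}
A pivot on a fusion category $\Cc$ is a monoidal natural isomorphism $j_X:X\to X^{**}$. It satisfies $j_{X^*}=(j_X^*)^{-1}$. Its dimension function $d_j$ is a character of the Grothendieck ring that does not vanish on simple objects. Each simple $X$ has a squared norm $|X|^2$, defined without a pivot, and for every pivot we have
\begin{equation}\label{eq:norm}
|X|^2=d_j(X)\,d_j(X^*).
\end{equation}

The category $\Cc$ is pseudo-unitary if $\sum_X|X|^2=\FP(\Cc)$. Equivalently, it has a pivot with $d_j=\FP$. This pivot is unique, and we call it canonical \cite[Proposition 8.23]{ENO1}. Pseudo-unitarity passes to fusion subcategories and to Deligne products. We say that $\Cc$ is weakly integral if $\FP(\Cc)\in\ZZ$, and integral if $\FP(X)\in\ZZ$ for all $X$. Weakly integral categories are pseudo-unitary \cite[Proposition 8.24]{ENO1}. Tensor functors preserve the Frobenius-Perron dimensions of objects.

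Fix a field automorphism $\gamma$ of $\mathbb{C}$ with
$$\gamma(\sqrt2)=-\sqrt2.$$
Applying $\gamma$ to all structure constants turns a fusion category $\Cc$ into a fusion category $\Cc^\gamma$, and similarly for tensor functors, braidings, twists and Hopf algebras. The fusion rules and Frobenius-Perron dimensions do not change, while $d_j(X)$ and $|X|^2$ are replaced by their images under $\gamma$.

\subsection{Twists and pivots}
A twist on $\Bc$ is a natural automorphism $\theta$ of the identity with
$$\theta_{X\ot Y}=(\theta_X\ot\theta_Y)\tau_{Y,X}\tau_{X,Y}.$$
The Drinfeld isomorphism of the reverse braiding is
\begin{equation}\label{eq:v}
v_X=(ev_X\ot Id)(Id\ot\tau_{X^{**},X})(coev_{X^*}\ot Id):X\to X^{**}.
\end{equation}
The formula
\begin{equation}\label{eq:pivot}
v_X=j_X\theta_X
\end{equation}
is a bijection between twists $\theta$ and pivots $j$; this is \cite[Section 8.10]{EGNO} applied to the reverse braiding and its twist $\theta^{-1}$. If $\Bc$ is pseudo-unitary, the canonical twist is the one that corresponds to the canonical pivot.

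\subsection{Ising and semion categories}\label{sec:ising}
An Ising category is a fusion category with simple objects $1,\psi,\sigma$ and
$$\psi\ot\psi=1,\qquad\psi\ot\sigma=\sigma\ot\psi=\sigma,\qquad\sigma\ot\sigma=1\oplus\psi.$$
It has Frobenius-Perron dimension $4$. There are two such categories, and they differ by the sign of the associator on $\sigma\ot\sigma\ot\sigma$. Both admit braidings, all of which are non-degenerate \cite[Appendix B]{DGNO}.

The semion category $\Sc$ is $\vect_{\ZZ/2}^\omega$ with $\omega$ non-trivial, equipped with one of its two braidings, which are non-degenerate. Its non-trivial simple object $s$ has associator $-1$ on $s\ot s\ot s$.

\begin{lemma}\label{lem:semion}
Let $\Ic$ be an Ising category.
\begin{enumerate}
\item Every Ising category embeds in $\Ic\boxtimes\Sc$, with $\psi\mapsto\psi\boxtimes1$ and $\sigma\mapsto\sigma\boxtimes s^e$ for some $e\in\{0,1\}$.
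\item There is a tensor functor $\Rep(S_4)\to\Sc$ that sends the standard three dimensional representation $W$ to $1\oplus2s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The objects $\sigma\boxtimes1$ and $\sigma\boxtimes s$ generate Ising categories with opposite signs, which proves the first claim.

For the second, $H^3(\ZZ/n,\mathbb{C}^\times)=H^4(\ZZ/n,\ZZ)$ is generated by the square of a generator $y_n$ of $H^2(\ZZ/n,\ZZ)$. Inflation along $\ZZ/4\to\ZZ/2$ sends $y_2$ to $2y_4$, and so it sends $y_2^2$ to $4y_4^2=0$. Hence there is a tensor functor $\Rep(\ZZ/4)\simeq\vect_{\ZZ/4}\to\Sc$ that sends a faithful character $\chi$ to $s$. Precompose it with restriction to the subgroup generated by a $4$-cycle, where $W$ becomes $\chi\oplus\chi^2\oplus\chi^3$.
\end{proof}

\section{Hopf algebras and tensor functors}\label{sec:hopf}

\subsection{The square of the antipode}
Let $H$ be a Hopf algebra in $\Bc$. The coaction on a product of comodules is
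$$\delta_{M\ot N}=(Id\ot Id\ot m)(Id\ot\tau_{H,N}\ot Id)(\delta_M\ot\delta_N).$$
For $M\in\Bc^H$ define the coefficient map
$$c_M=(ev_M\ot Id)(Id\ot\delta_M):M^*\ot M\to H,$$
so that $\delta_M=(Id\ot c_M)(coev_M\ot Id)$. The comodule axioms say that $c_M$ is a coalgebra map, where $M^*\ot M$ has coproduct $Id\ot coev_M\ot Id$ and counit $ev_M$. A morphism $f:M\to N$ of $\Bc$ is colinear if and only if
\begin{equation}\label{eq:colinear}
c_N(Id\ot f)=c_M(f^*\ot Id).
\end{equation}

The next lemma is a comodule version of the simplest case of the correspondence between twisted pairs in involution and invertible objects of the anti-center \cite[Sections 4.4 and 4.6]{Sh}. We give a direct proof.

\begin{lemma}\label{lem:square}
Let $\theta$ be a twist on $\Bc$ and $j$ the corresponding pivot. Then $S^2=\theta_H$ if and only if $j_M:M\to M^{**}$ is colinear for all $M\in\Bc^H$, i.e., if and only if $j$ is a pivot on $\Bc^H$.
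\end{lemma}

\begin{proof}
Put $\bar c=(ev_M\ot Id)(Id\ot\tau_{H,M})(\delta_{M^*}\ot Id):M^*\ot M\to H$. The colinearity of $ev_M$ reads
$$m(\bar c\ot c_M)(Id\ot coev_M\ot Id)=u\circ ev_M.$$
Thus $\bar c$ is a left convolution inverse of $c_M$. As $c_M$ is a coalgebra map, $Sc_M$ is a two-sided inverse, so $\bar c=Sc_M$. Substituting $\delta_{M^*}=(Id\ot c_{M^*})(coev_{M^*}\ot Id)$ into $\bar c$, and using the naturality of $\tau$ and \eqref{eq:v}, we get
$$Sc_M=c_{M^*}(v_M\ot Id)\tau_{M^*,M}.$$
Apply this formula twice, and then use \eqref{eq:pivot}:
\begin{align*}
S^2c_M&=c_{M^{**}}(v_{M^*}\ot v_M)\tau_{M,M^*}\tau_{M^*,M}\\
&=c_{M^{**}}(j_{M^*}\ot j_M)\theta_{M^*\ot M}
=\theta_H\,c_{M^{**}}\big((j_M^*)^{-1}\ot j_M\big).
\end{align*}
By \eqref{eq:colinear}, $j_M$ is colinear if and only if $S^2c_M=\theta_Hc_M$. It remains to note that $c_M$ is an epimorphism for the regular comodule $M=H$.
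\end{proof}

\subsection{When the Larson-Radford theorem holds}
If $H$ is cosemisimple then $\Bc^H$ is a fusion category, and the forgetful functor $U:\Bc^H\to\Bc$ is a tensor functor.

\begin{proposition}\label{prop:pu}
Let $\Bc$ be pseudo-unitary with canonical twist $\theta$, and let $H\in\Bc$ be cosemisimple. Then $S^2=\theta_H$ if and only if $\Bc^H$ is pseudo-unitary.
\end{proposition}

\begin{proof}
Let $j$ be the canonical pivot of $\Bc$. If $S^2=\theta_H$ then $j$ is a pivot on $\Bc^H$ by Lemma \ref{lem:square}, and $d_j(M)=\FP(UM)=\FP(M)$.

Conversely, let $j'$ be the canonical pivot of $\Bc^H$. Then $\kappa_M=j_M^{-1}j'_M$ is a monoidal automorphism of $U$. Such automorphisms form an affine algebraic group whose Lie algebra consists of the derivations of $U$. A tensor functor between fusion categories has no non-zero derivations \cite[Theorem 2.27]{ENO1}, so $\kappa$ has finite order. Computing $d_{j'}(M)=\FP(M)$ in $\Bc$ gives
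$$\sum_b\FP(b)\operatorname{tr}\big(\kappa_M|_{\Hom(b,UM)}\big)=\sum_b\FP(b)\dim\Hom(b,UM),$$
where $b$ runs over the simple objects of $\Bc$. The eigenvalues on the left are roots of unity, so they are all equal to $1$. Hence $\kappa=Id$ and $j=j'$ is colinear. Now use Lemma \ref{lem:square}.
\end{proof}

\begin{corollary}\label{cor:integral}
If $\Bc$ is integral then every cosemisimple Hopf algebra in $\Bc$ satisfies $S^2=\theta_H$ for the canonical twist.
\end{corollary}

\begin{proof}
Since $U$ preserves Frobenius-Perron dimensions, $\Bc^H$ is integral, and so pseudo-unitary.
\end{proof}

\subsection{The Hopf algebra of a tensor functor}

\begin{proposition}\label{prop:coend}
Let $F:\Cc\to\Bc$ be a tensor functor from a fusion category. Then
$$H_F=\bigoplus_{X\text{ simple}}F(X)^*\ot F(X)$$
is a semisimple and cosemisimple Hopf algebra in $\Bc$, and there is a tensor equivalence
$$\Bc\boxtimes\Cc\simeq\Bc^{H_F}$$
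under which $U$ restricts to $F$ on $\Cc$.
\end{proposition}

\begin{proof}
Write $H=H_F$. It is the coend $\int^XF(X)^*\ot F(X)$. By Majid's reconstruction theorem \cite{Ma} it is a Hopf algebra, and $F$ lifts to a monoidal functor $\Cc\to\Bc^H$ whose coefficient maps are the structure maps of the coend. In particular, $H$ is the direct sum of the coalgebras $F(X)^*\ot F(X)$.

For $V\neq0$ the functor $-\ot V$ is exact and faithful, with right adjoint $-\ot V^*$. By the Barr-Beck theorem it identifies $\Bc$ with the category of $V^*\ot V$-comodules. Therefore $b\boxtimes X\mapsto b\ot F(X)$, with the trivial coaction on $b$, is an equivalence $\Bc\boxtimes\Cc\to\Bc^H$. The braiding $\tau_{F(X),b}$ is colinear by naturality, and it makes this equivalence monoidal. In particular $H$ is cosemisimple.

The regular comodule $H$ is an algebra in the fusion category $\Bc^H$. Its right modules there are the Hopf modules, which form a category equivalent to $\Bc$ \cite{Ly,BD}. An algebra in a complex fusion category is separable if and only if its category of left, or of right, modules is semisimple \cite[Proposition 2.7]{DMNO}. So $m$ has an $H$-bimodule section in $\Bc^H$. The same section shows that $H$ is separable in $\Bc$, and thus semisimple.
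\end{proof}

\begin{corollary}\label{cor:test}
Suppose that $H=H_F$ satisfies $S^2=\theta_H$ for some twist $\theta$, with corresponding pivot $j$. Then every self-dual simple $X\in\Cc$ satisfies
$$|X|^2=d_j(F(X))^2.$$
\end{corollary}

\begin{proof}
By Lemma \ref{lem:square}, $j$ is a pivot on $\Bc^H$, and hence on its fusion subcategory $\Cc$. The dimension of $X$ for this pivot is $d_j(F(X))$. Apply \eqref{eq:norm}.
\end{proof}

\section{A tensor functor onto an Ising category}\label{sec:functor}

We will find a semisimple category of rank three with two commuting actions. One is by a near-group category, and the other is the regular action of an Ising category.

\subsection{Level six}
Consider the unitary fusion category of $\mathfrak{sl}_2$ at level $6$. Its simple objects are $V_0=1,V_1,\dots,V_6$, and $V_i\ot V_j$ is the sum of those $V_k$ with
$$|i-j|\leq k\leq\min(i+j,\,12-i-j),\qquad k\equiv i+j\pmod2.$$
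Let $\Ac$ be the even part. Its simple objects $V_0,V_2,V_4,V_6$ have dimensions $1$, $1+\sqrt2$, $1+\sqrt2$, $1$. It is pseudo-unitary, and
$$\FP(\Ac)=8+4\sqrt2.$$
Let $\Mc$ be the odd part. It is an indecomposable left $\Ac$-module category, with the action
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
\ot&V_1&V_3&V_5\\ \hline
V_2&V_1+V_3&V_1+V_3+V_5&V_3+V_5\\
V_4&V_3+V_5&V_1+V_3+V_5&V_1+V_3\\
V_6&V_5&V_3&V_1
\end{array}
\end{equation}

The following symmetry is special to level $6$. It is known, see \cite[Section 12]{Iz} and \cite{LMP,EM}, and we recall a proof in the appendix.

\begin{lemma}\label{lem:action}
The group $G=\{1,\alpha\}$ of order two acts on $\Ac$ by tensor autoequivalences, with $\alpha$ exchanging $V_2$ and $V_4$.
\end{lemma}

We suppress the isomorphisms $g\circ h\simeq gh$ of this action.

\begin{definition}
Let $\Nc=\Ac^G$ be the equivariantization. Its objects are the $Y\in\Ac$ equipped with isomorphisms $\varphi_g:g(Y)\to Y$ such that $\varphi_{gh}=\varphi_g\circ g(\varphi_h)$.
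\end{definition}

Each of $V_0$ and $V_6$ has two equivariant structures, and this gives four invertible objects of $\Nc$. The only other simple object is
$$\rho=V_2\oplus V_4,$$
which is therefore self-dual. The object $\rho\ot\rho$ is the sum of $4\rho$ and the four invertible objects, so $\Nc$ is a near-group category. The canonical pivot of $\Ac$ is unique, so it is preserved by $G$ and lifts to $\Nc$. Thus $\Nc$ is pseudo-unitary, and
\begin{equation}\label{eq:rho}
|\rho|^2=(2+2\sqrt2)^2\ \text{ in }\Nc,\qquad|\rho|^2=(2-2\sqrt2)^2\ \text{ in }\Nc^\gamma.
\end{equation}
Both categories have Frobenius-Perron dimension $16+8\sqrt2$, and $\Nc^\gamma$ is not pseudo-unitary.

\subsection{Twisted module functors}

\begin{definition}
For $g\in G$ let ${}^g\Mc$ be $\Mc$ with the action $Y\cdot M=g(Y)\ot M$. Set
$$\Dc_g=\Fun_\Ac(\Mc,{}^g\Mc),\qquad\Dc=\Dc_1\oplus\Dc_\alpha.$$
\end{definition}

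An object of $\Dc_g$ is a linear functor $T:\Mc\to\Mc$ with coherent natural isomorphisms
$$t_{Y,M}:T(Y\ot M)\to g(Y)\ot T(M).$$
Composition makes $\Dc$ a $G$-graded monoidal category that acts on $\Mc$.

\begin{lemma}\label{lem:D}
The category $\Dc$ is a fusion category, and
$$\sum_{T\in\Dc_\alpha\text{ simple}}\FP(T)^2=8+4\sqrt2.$$
\end{lemma}

\begin{proof}
Each $\Dc_g$ is semisimple with finitely many simple objects \cite[Theorem 2.16]{ENO1}. The adjoints of an object of $\Dc_g$ lie in $\Dc_{g^{-1}}$, so $\Dc$ is rigid. Its unit is simple because $\Mc$ is indecomposable. There is a non-zero module functor between any two non-zero semisimple $\Ac$-module categories, obtained by passing through $\Ac$, so $\Dc_\alpha\neq0$. The components of a faithfully graded fusion category have equal Frobenius-Perron dimensions, and $\Dc_1$, being dual to $\Ac$, has the same dimension as $\Ac$ \cite[Section 8]{ENO1}.
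\end{proof}

\begin{lemma}\label{lem:count}
The category $\Dc_\alpha$ has exactly two simple objects, of Frobenius-Perron dimensions $\sqrt2$ and $2+\sqrt2$. The first sends $V_1$ to $V_3$.
\end{lemma}

\begin{proof}
Let $T\in\Dc_\alpha$. As operators on the Grothendieck group of $\Mc$ we have
$$TV_2=V_4T,\qquad TV_6=V_6T.$$
By \eqref{eq:table}, the element $z=V_1-V_5$ spans the $(-1)$-eigenspace of $V_6$, so $Tz$ is a multiple of $z$. Also $V_2z=z$ and $V_4z=-z$. Hence
$$Tz=TV_2z=V_4Tz=-Tz,$$
and $Tz=0$. Thus $T(V_1)=T(V_5)=V_6T(V_1)$, which means that
$$T(V_1)=T(V_5)=a(V_1+V_5)+bV_3$$
for some integers $a,b\geq0$. Since $V_3=(V_2-1)V_1$, we also get
$$T(V_3)=(V_4-1)T(V_1)=b(V_1+V_5)+2aV_3.$$
It follows that the positive vector $V_1+\sqrt2\,V_3+V_5$ is an eigenvector of $T$ with eigenvalue $2a+b\sqrt2$. This eigenvalue is then the spectral radius of $T$ on the Grothendieck group of the indecomposable $\Dc$-module category $\Mc$. That spectral radius is the Frobenius-Perron dimension \cite[Section 3.4]{EGNO}, so
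$$\FP(T)=2a+b\sqrt2.$$

Let $(a_i,b_i)\neq(0,0)$ be the pairs attached to the simple objects of $\Dc_\alpha$. Separating the rational and irrational parts in Lemma \ref{lem:D} gives
$$\sum_i(4a_i^2+2b_i^2)=8,\qquad\sum_ia_ib_i=1.$$
By the second equation one of the pairs is $(1,1)$. It contributes $6$ to the first sum. So there is exactly one other pair, and it is $(0,1)$.
\end{proof}

Let $\sigma\in\Dc_\alpha$ be the simple object of dimension $\sqrt2$, and let $\psi=-\ot V_6\in\Dc_1$.

\begin{corollary}\label{cor:regular}
The objects $1,\psi,\sigma$ span an Ising subcategory $\Ic'\subset\Dc$. The functor
$$\Ic'\to\Mc,\qquad T\mapsto T(V_1)$$
is an equivalence of left $\Ic'$-module categories.
\end{corollary}

\begin{proof}
The object $\psi$ is invertible of order two. Each of $\sigma^*$, $\psi\sigma$ and $\sigma\psi$ is a simple object of $\Dc_\alpha$ of dimension $\sqrt2$, so it is isomorphic to $\sigma$ by Lemma \ref{lem:count}. Therefore $\sigma^2$ contains $1$ and $\psi$, and it contains nothing else as its dimension is $2$. Evaluation at $V_1$ is a module functor. It sends $1,\psi,\sigma$ to $V_1,V_5,V_3$, so it is an equivalence.
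\end{proof}

\subsection{The functor}
The object $\sigma$ commutes with $\Ac$ only up to $\alpha$. Passing to $\Nc$ removes this discrepancy.

\begin{theorem}\label{thm:functor}
There are an Ising category $\Ic$ and a tensor functor $F:\Nc\to\Ic$ with
$$F(\rho)=1\oplus\psi\oplus2\sigma.$$
\end{theorem}

\begin{proof}
Let $\Nc$ act on $\Mc$ through the forgetful functor to $\Ac$. For $(Y,\varphi)\in\Nc$ and $(T,t)\in\Dc_g$ put
$$e_{T,Y,M}=(\varphi_g\ot Id)\circ t_{Y,M}:T(Y\ot M)\to Y\ot T(M).$$
This isomorphism is natural in $T$, $(Y,\varphi)$ and $M$.

For $T'\in\Dc_h$, the naturality of $t$ with respect to $\varphi_h:h(Y)\to Y$ and the relation $\varphi_{gh}=\varphi_g\circ g(\varphi_h)$ give
$$e_{TT',Y,M}=e_{T,Y,T'(M)}\circ T(e_{T',Y,M}).$$
So $e$ makes $Y\ot-$ a $\Dc$-module functor. The coherence of $t$ and the definition of the product in $\Nc$ give
$$e_{T,Y\ot Y',M}=(Id\ot e_{T,Y',M})\circ e_{T,Y,Y'\ot M}.$$
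So $Y\mapsto Y\ot-$ is a tensor functor $\Nc\to\Fun_\Dc(\Mc,\Mc)$.

Now restrict from $\Dc$ to $\Ic'$. By Corollary \ref{cor:regular} we obtain a tensor functor
$$F:\Nc\to\Fun_{\Ic'}(\Mc,\Mc)\simeq\Fun_{\Ic'}(\Ic',\Ic').$$
The last category consists of the right multiplications, so it is $\Ic'$ with the reversed product. This is again an Ising category, and we call it $\Ic$. The object $F(Y)$ is the one that corresponds to $Y\ot V_1$ under Corollary \ref{cor:regular}. By \eqref{eq:table},
$$(V_2\oplus V_4)\ot V_1=V_1\oplus V_5\oplus2V_3,$$
and this corresponds to $1\oplus\psi\oplus2\sigma$.
\end{proof}

\begin{corollary}\label{cor:inherit}
A fusion category with a tensor functor onto an Ising category need not be weakly integral, and need not be pseudo-unitary.
\end{corollary}

\begin{proof}
Consider $F^\gamma:\Nc^\gamma\to\Ic^\gamma$.
\end{proof}

\begin{remark}
Brugui\`eres and Natale observed that the source of a dominant tensor functor is weakly integral if and only if the target is weakly integral and the induced central algebra has integer dimension, and that the second condition is automatic for normal functors \cite[Section 2]{BN}. Theorem \ref{thm:functor} shows that it is not automatic in general. The algebra of $F$ has dimension $4+2\sqrt2$.
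\end{remark}

\section{An application: the counterexamples}\label{sec:app}

From now on $\Ic$ and $F$ are as in Theorem \ref{thm:functor}, and we fix a braiding on $\Ic$.

\subsection{The canonical twist}

\begin{theorem}\label{thm:ising}
The braided Ising category $\Ic^\gamma$ contains a semisimple and cosemisimple Hopf algebra
$$H=10\cdot1\oplus6\psi\oplus8\sigma$$
such that, for the canonical twist $\theta$, the map $\theta_H^{-1}S^2$ is $Id$ on $10\cdot1\oplus6\psi$ and $-Id$ on $8\sigma$. In particular $S^2\neq\theta_H$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:coend}, $H_F$ is a semisimple and cosemisimple Hopf algebra in $\Ic$, with underlying object
$$4\cdot1\oplus(1\oplus\psi\oplus2\sigma)^{\ot2}=10\cdot1\oplus6\psi\oplus8\sigma.$$
Its category of comodules $\Ic\boxtimes\Nc$ is pseudo-unitary. By Proposition \ref{prop:pu}, its $S^2$ is given by the canonical twist of $\Ic$.

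Let $H=(H_F)^\gamma$. Then $S^2=\theta'_H$, where $\theta'$ is the conjugate twist, whose pivot gives $\sigma$ the dimension $-\sqrt2$. The canonical twist $\theta$ of $\Ic^\gamma$ gives $\sigma$ the dimension $\sqrt2$. Hence $\theta^{-1}\theta'$ is the non-trivial monoidal automorphism of the identity functor, which is $1$ on $1,\psi$ and $-1$ on $\sigma$.
\end{proof}

\begin{remark}
The canonical trace of $\theta_H^{-1}S^2$ is $16-8\sqrt2$, while the dimension of $H$ is $16+8\sqrt2$. Their ratio $3-2\sqrt2$ is an algebraic integer in the interval $(0,1]$. In the proof of Larson and Radford the corresponding ratio lies in this interval together with all its Galois conjugates, and so equals $1$. This is the step that fails here.
\end{remark}

\subsection{All twists at once}
The Hopf algebra of Theorem \ref{thm:ising} does satisfy $S^2=\theta'_H$ for a non-canonical twist. To exclude all twists we combine three tensor functors that impose incompatible conditions.

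\begin{theorem}\label{thm:main}
The pseudo-unitary modular category $\Bc=\Ic\boxtimes\Sc$ contains a semisimple and cosemisimple Hopf algebra $H$ such that $S^2\neq\theta_H$ for every twist $\theta$ on $\Bc$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:functor}, its Galois conjugate, and Lemma \ref{lem:semion} provide tensor functors
\begin{align*}
F_1&:\Nc\to\Bc,&F_1(\rho)&=1\oplus\psi\oplus2\sigma,\\
F_2&:\Nc^\gamma\to\Bc,&F_2(\rho)&=1\oplus\psi\oplus2(\sigma\boxtimes s^e),\\
F_3&:\Rep(S_4)\to\Bc,&F_3(W)&=1\oplus2s.
\end{align*}
Since $\Bc$ is braided, its product is a tensor functor $\Bc\boxtimes\Bc\to\Bc$. So we have a tensor functor
$$\Phi=F_1\ot F_2\ot F_3:\Nc\boxtimes\Nc^\gamma\boxtimes\Rep(S_4)\to\Bc.$$
Let $H=H_\Phi$. It is semisimple and cosemisimple by Proposition \ref{prop:coend}.

Suppose that $S^2=\theta_H$ for a twist $\theta$, with corresponding pivot $j$. The fusion rules and $d_j(\sigma)\neq0$ imply that
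$$d_j(\psi)=1,\qquad d_j(\sigma)=a\sqrt2,\qquad d_j(s)=b,$$
for some signs $a,b$. Apply Corollary \ref{cor:test} to $\rho\in\Nc$, to $\rho\in\Nc^\gamma$, and to $W$. Using \eqref{eq:rho} we get
\begin{align*}
(2+2\sqrt2)^2&=(2+2a\sqrt2)^2,\\
(2-2\sqrt2)^2&=(2+2ab^e\sqrt2)^2,\\
9&=(1+2b)^2.
\end{align*}
The first and third equations give $a=b=1$, and the second gives $ab^e=-1$. This is a contradiction.
\end{proof}

\begin{remark}
Twists restrict to fusion subcategories, so the same $H$ is a counterexample in every braided fusion category that contains $\Bc$. One of these is the center of $\Bc$. Thus the identity $S^2=\theta_H$ for Yetter-Drinfeld Hopf algebras does not extend from centers of integral fusion categories to centers of weakly integral ones.
\end{remark}

\subsection{Trivial coefficients}
In \cite{Sh}, Hopf-cyclic coefficients for $H$ are defined relative to a braided module category over $\Bc$. The braided module structures on $\Bc$ itself are indexed by the inverses $\varsigma$ of twists, and are denoted $\Bc_\varsigma$. By \cite[Section 4.4]{Sh}, the unit object with its trivial action and coaction is an anti-Yetter-Drinfeld module with coefficients in $\Bc_\varsigma$ exactly when $(\epsilon,u)$ is a $\theta$-twisted pair in involution in the sense of \cite{Ba}, for a twist $\theta$ determined by $\varsigma$. For this pair the condition is $S^2=\theta_H$. So Theorem \ref{thm:main} gives the following, in contrast with semisimple Hopf algebras in $\vect$.

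\begin{corollary}
For the semisimple Hopf algebra of Theorem \ref{thm:main}, the trivial module and comodule is not an anti-Yetter-Drinfeld module with coefficients in any $\Bc_\varsigma$.
\end{corollary}

\section{Appendix}

We derive Lemma \ref{lem:action} from a theorem of Morrison, Peters and Snyder \cite{MPS}. A trivalent category is a pivotal category with non-degenerate trace pairings, generated by a symmetrically self-dual object $X$ and a rotationally invariant vertex in $\Hom(1,X^{\ot3})$, such that $\dim\Hom(1,X^{\ot n})=1,0,1,1$ for $n=0,1,2,3$. Suppose that $\dim\Hom(1,X^{\ot4})\leq3$ and that $X$ has dimension $d=q^2+1+q^{-2}\neq-1$. The theorem says that the category is then $SO(3)_q$, the even part of the Temperley-Lieb-Jones category, with $X=V_2$. For $d=1+\sqrt2$ its additive and idempotent completion is $\Ac$.

In particular, the morphisms of $\Ac$ are generated by a vertex $p:V_2\ot V_2\to V_2$, a pairing $c:V_2\ot V_2\to1$, and the copairing dual to $c$. The skein relation of $SO(3)_q$ takes the form
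\begin{equation}\label{eq:skein}
p(p\ot Id)-p(Id\ot p)=\lambda\,(c\ot Id-Id\ot c),\qquad\lambda\neq0.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:action}]
We have $V_4\ot V_4=V_0\oplus V_2\oplus V_4$, so $\dim\Hom(1,V_4^{\ot n})=1,0,1,1,3$ for $n=0,\dots,4$. The object $V_4$ is symmetrically self-dual of dimension $1+\sqrt2$. The Temperley-Lieb vertex joining three copies of $V_4$ is non-zero, and it is invariant under rotation and reflection. The subcategory that it generates is closed under adjoints in the unitary category $\Ac$, so its trace pairings are non-degenerate.

The theorem just quoted now gives a tensor functor $\alpha:\Ac\to\Ac$ with $\alpha(V_2)=V_4$. It is surjective because $V_4$ generates $\Ac$. A surjective tensor functor between fusion categories of equal Frobenius-Perron dimension is an equivalence \cite[Section 6.3]{EGNO}. So $\alpha$ is an equivalence, and it exchanges $V_2$ and $V_4$.

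Choose an isomorphism $\alpha^2(V_2)\simeq V_2$, and rescale it so that it identifies $\alpha^2(p)$ with $p$. It then identifies $\alpha^2(c)$ with a multiple of $c$, and by \eqref{eq:skein} this multiple is $c$. The copairing is determined by $c$, so all the generators are fixed, and $\alpha^2\simeq Id$ as tensor functors.

Finally, a monoidal automorphism of $Id_\Ac$ is natural with respect to $p$, so it is trivial on $V_2$, and hence everywhere. Thus there is at most one monoidal isomorphism between any two tensor autoequivalences of $\Ac$. The isomorphism $\alpha^2\simeq Id$ therefore satisfies the associativity condition of an action.
\end{proof}

\end{document}
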